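\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\title{Read and Length Hierarchies for Oblivious Algebraic Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that each additional read makes oblivious algebraic branching programs (ABPs) exponentially stronger. For every $k$ we give an explicit multilinear polynomial in $n$ variables that has a read-$(k+1)$ oblivious ABP of width $4$, and for which read-$k$ oblivious ABPs need width $\exp(n/2^{O(k)})$. The same construction gives a time hierarchy: length $\alpha n$ is exponentially stronger than length $(\alpha-\eps)n$, for all constants $\alpha>1$ and $\eps>0$.

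We also show that many summands do not make up for a missing read. An explicit read-$(k+1)$ program of width $2$ cannot be simulated by a sum of $s$ read-$k$ programs, in arbitrary orders, unless their width is $\exp(n/(2ks)^{O(k)})$. For $k=1$, sums with any number of summands need total width $\exp(\Omega(n^{1/3}))$. All results hold over every field.
\end{abstract}

\section{Introduction}\label{sec:intro}

An oblivious algebraic branching program examines one variable at each step, following a schedule that is fixed in advance. Its length is its running time, and its width measures its memory. Programs that look at each variable once (ROABPs) are well understood, because Nisan \cite{Nis91} characterized their width by matrix ranks.

Anderson, Forbes, Saptharishi, Shpilka and Volk \cite{AFSSV15} began the study of programs that may return to each variable $k$ times. They proved a width lower bound of $\exp(n/k^{O(k)})$ and gave a subexponential-time identity test.

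A basic question about any computational resource is whether more of it helps. For reads the answer is not obvious, since some rereading is useless: a constant number of passes in one order can be simulated by an ROABP of polynomial width \cite{AFSSV15}. Kayal, Nair and Saha \cite{KNS15} separated two reads from one. The lower bound of \cite{AFSSV15} does not separate $k+1$ reads from $k$, since the evident small program for its hard polynomial reads each variable linearly many times.

In this paper we separate consecutive levels for all $k$ up to almost $\frac12\log n$. We also show that the separation survives several ways of strengthening the read-$k$ program.

\subsection{Computational Models}

\begin{definition}
An \emph{oblivious ABP} over a field $\F$ is a layered directed graph with a single source and a single sink. The edges between two consecutive vertex layers form a \emph{step}. They are labeled by univariate polynomials in one common variable, which the step \emph{reads}. The output is the sum, over all source--sink paths, of the product of the labels on the path.

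The \emph{length} is the number of steps, and the \emph{width} is the size of the largest vertex layer. The program is \emph{read-$k$} if no variable is read by more than $k$ steps. An \emph{ROABP} is a read-$1$ program.
\end{definition}

The labels may have any degree, so degree considerations alone give no separation. A \emph{pass} in a given order is a run of consecutive steps that reads variables in that order, each at most once. Different passes may use different orders. In a \emph{sum} of programs each summand has its own schedule, and the \emph{total width} is the sum of the widths.

\subsection{Our Results}

Throughout, $C$ is a sufficiently large absolute constant, logarithms are to base $2$, and $\F$ is arbitrary. A polynomial is \emph{explicit} if a formula for it can be printed in time polynomial in $n$.

\paragraph{Hierarchies:} The first theorem shows that the obvious simulation of a sum of ROABPs, with one pass per summand, cannot be improved by even one read.

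\begin{theorem}[proved in Section~\ref{sec:hier}]\label{thm:read}
For all $k\ge1$ and $n\ge(2k)^C$ there is an explicit polynomial $f$ in at most $n$ variables with the following properties.
\begin{enumerate}
\item $f$ has a multilinear depth-$3$ circuit of top fan-in $k+1$. It is a sum of $k+1$ ROABPs of width $2$, and it has an oblivious ABP of width $4$ that makes $k+1$ passes.
\item Every read-$k$ oblivious ABP for $f$ has width at least $2^{\,n/(4^k(2k)^C)}$.
\item If an oblivious ABP of width $w$ computes $f$ with $p$ passes that use only $k$ distinct orders, then $p\log w\ge n/(4^k(2k)^C)$.
\end{enumerate}
\end{theorem}

The gap is $2^{\Omega(n)}$ for constant $k$. It remains $2^{n^{\Omega(1)}}$ for $k\le(\frac12-\eta)\log n$, for any constant $\eta>0$. The next theorem restricts only the total number of steps, which the program may distribute among the variables as it likes.

\begin{theorem}[proved in Section~\ref{sec:hier}]\label{thm:length}
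Let $\ell>n$ be integers, let $c=\lceil \ell/n\rceil$, let $0<\eps\le1$, and suppose that $n\ge(2c/\eps)^C$. There is an explicit multilinear polynomial in at most $n$ variables that has an oblivious ABP of width $4$ and length at most $\ell$, and for which every oblivious ABP of length at most $\ell-\eps n$ has width at least $2^{(\eps/2c)^C\, n/4^c}$.
\end{theorem}

Thus oblivious ABPs have no linear speedup, even at the cost of subexponential width.

\paragraph{Separations from Sums:} A sum of $s$ read-$k$ programs can be viewed as a single read-$sk$ program. That view gives lower bounds only while $sk$ is at most logarithmic. We handle polynomially many summands.

\begin{theorem}[proved in Section~\ref{sec:sumk}]\label{thm:sumk}
For all $k\ge1$ and $n\ge(2k)^C$ there is an explicit polynomial $g$ in at most $n$ variables, computed by an oblivious ABP of width $2$ with $k+1$ passes, such that the following holds. If $g$ is a sum of $s$ read-$k$ oblivious ABPs of width at most $w$, and $n\ge(2ks)^{Ck}$, then
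\[
w\ge2^{\,n/(2ks)^{Ck}}.
\]
\end{theorem}

For $k=1$ we can allow exponentially many summands.

\begin{theorem}[proved in Section~\ref{sec:sum1}]\label{thm:sum1}
Let $g$ be the polynomial of Theorem~\ref{thm:sumk} for $k=1$. If $g$ is a sum of $s$ ROABPs of total width $W$, then $\log^2(2W)\cdot\log(3s)=\Omega(n)$. In particular, $W\ge2^{\Omega(n^{1/3})}$.
\end{theorem}

For comparison, the separation in \cite{AFSSV15} between two passes and sums of $s$ ROABPs gives width $\exp(\Omega(n^{1/4}/2^s))$ in $n$ variables. It becomes trivial at $s=\frac14\log n$.

All four lower bounds hold even for programs that are only required to agree with the hard polynomial on $\{0,1\}$-valued inputs.

\paragraph{Limitations:} We do not resolve the main question left in \cite{AFSSV15}, which asks for faster identity tests. Our lower bounds also stop at logarithmically many reads.

\subsection{Related Work}

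\paragraph{Algebraic Models}
The case $k=1$ of the first two items of Theorem~\ref{thm:read} is essentially the separation of \cite{KNS15}, which uses products of linear forms along the edges of an expander. It is remarked in \cite{AFSSV15} that an expander whose degree depends on $k$ gives a polynomial of bounded top fan-in that is hard for read-$k$ programs. That remark does not determine the threshold. We know of no earlier separation of consecutive levels for $k\ge2$. Jansen, Qiao and Sarma \cite{JQS10} proved a hierarchy for a different parameter, the number of edges that carry a variable in an ordered program.

Sums of ROABPs were studied in \cite{GKST15,AR15,RR20,GR20}. Chatterjee, Kush, Saraf and Shpilka \cite{CKSS24} proved exponential lower bounds for sums of ordered set-multilinear programs, including for a polynomial with small general ABPs. The proof of Theorem~\ref{thm:sum1} uses the random-walk argument of this line of work, which builds on \cite{Raz09,DMPY12}. What is new there is that the hard polynomial needs only two passes and width $2$. Zhu, Ren and Liu \cite{ZRL26} show that $1/3$ is the right exponent for the smallest sums that have full rank across every equipartition. For $k\ge2$ we know of no earlier exponential lower bound for sums of polynomially many read-$k$ programs.

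Lower bounds for general arithmetic circuits have recently been reported \cite{NW26}. Such bounds do not apply to our polynomials, which have formulas of size $O(kn)$.

\paragraph{Boolean Models}
Cutting a program into segments, and assigning the segments to two players, goes back to Alon and Maass \cite{AM88}, Okolnishnikova \cite{Oko91}, and Borodin, Razborov and Smolensky \cite{BRS93}. Hierarchies for multi-pass decision diagrams appear in \cite{BSSW98}.

The closest Boolean result is Thathachar's hierarchy \cite{Tha98} for syntactic read-$k$ programs. It uses a grid with $k+1$ directions, and its gap is exponential in about $n^{1/(k+1)}$. We borrow from it the idea of imposing $k+1$ partitions on the variables, and the random coloring of segments. That theorem also covers non-oblivious programs, so neither result implies the other.

\subsection{Proof Technique}

\subsubsection{One read serves one partition}
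We partition the variables in $c$ different ways into small blocks, so that any two of the partitions meet like the two sides of an expander. The hard polynomials are built from the sums of the variables in each block. One pass per partition computes them.

Now cut a competing program into short segments. A segment can contain large parts of many blocks of one partition. By expansion it cannot do so for two partitions on the same variables. Hence a read of a variable typically serves only one of the $c$ blocks containing it.

If the average number of reads is below $c$, it follows that many blocks contain two variables that never occur in a common segment (Lemma~\ref{lem:pairs}). These pairs give a submatrix of exponential rank, although the program can pass little information between its two sides.

\subsubsection{Sums of programs}
Different summands may neglect different partitions, so no pair need be useful against all of them. We therefore give each summand its own pairs. We choose them so that the segments reading their first members contain no other surviving variable. Each summand then loses an exponential factor in the rank of one common matrix. For ROABPs a random choice of pairs achieves a similar loss for exponentially many orders at once.

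\subsection{Organization}
Section~\ref{sec:prelim} collects the facts about rank that we need. Section~\ref{sec:poly} defines the hard polynomials and proves the main combinatorial lemma. The hierarchies are proved in Section~\ref{sec:hier} and the bounds for sums in Section~\ref{sec:sums}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. The main variables are $x_u$ for $u$ in a set $X$ of size $n$, and we identify $u$ with $x_u$. There are also auxiliary variables, denoted by $z$, which our proofs always set to constants. Two polynomials \emph{agree} if they have the same values on all $\{0,1\}$-valued inputs.

\subsection{ABPs and sums of products}

\begin{lemma}\label{lem:cut}
Let an oblivious ABP of width $w$ have $L$ steps that read variables of $X$, and let $b\ge1$ be real. There are sets $B_1,\dots,B_r\subseteq X$ with $r\le 2L/b+1$, $|B_j|\le b$ and $\sum_j|B_j|\le L$, such that the output has the form
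\begin{equation}\label{eq:sop}
\sum_{i=1}^{R}\prod_{j=1}^r Q_{ij},\qquad Q_{ij}\in\F[B_j,z],
\end{equation}
with $R\le w^{r}$. A variable that is read at most $k$ times lies in at most $k$ of the sets.
\end{lemma}
\begin{proof}
Cut the program into $r=\max(1,\lceil L/\lfloor b\rfloor\rceil)$ segments, each with at most $\lfloor b\rfloor$ steps that read $X$. Let $B_j$ be the set of variables of $X$ read in segment $j$. Group the paths by the vertices that they visit at the cuts. Each group contributes one product.
\end{proof}

We call the sets $B_j$ \emph{windows}, and we write $J(u)=\{j:u\in B_j\}$.

\subsection{Evaluation rank}
Let $U,V$ be disjoint sets of variables and let $h\in\F[U\cup V]$. Let $\rk_{U,V}(h)$ be the rank of the matrix with entries $h(a,b)$, for $a\in\{0,1\}^U$ and $b\in\{0,1\}^V$. This is the Boolean-point version of the evaluation dimension used in \cite{AFSSV15}. It is subadditive, and it is multiplicative on products of polynomials in disjoint variables.

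\begin{lemma}\label{lem:rank}
Let $U=\{u_1,\dots,u_t\}$ and $V=\{v_1,\dots,v_t\}$ be disjoint.
\begin{enumerate}
\item For every $\eta\in\F$, we have $\rk_{U,V}\bigl(\prod_{i}(\eta+x_{u_i}+x_{v_i})\bigr)=2^t$.
\item Let $A\subseteq U\cup V$, and suppose that $h$ is a sum of $R$ terms, each a polynomial in $A$ times a polynomial in $(U\cup V)\setminus A$. Then
\[
\rk_{U,V}(h)\le R\cdot2^{\,t-\left||A\cap U|-|A\cap V|\right|}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix in item 1 is a Kronecker power of $\left(\begin{smallmatrix}\eta&\eta+1\\ \eta+1&\eta+2\end{smallmatrix}\right)$, whose determinant is $-1$.

For item 2, let $a=|A\cap U|$ and $b=|A\cap V|$. Each term has rank at most $2^{\min(a,b)}\cdot2^{\min(t-a,t-b)}=2^{t-|a-b|}$.
\end{proof}

\section{Explicit polynomials from mixing partitions}\label{sec:poly}

\subsection{The construction}

\begin{definition}
A \emph{$(c,\Delta,\mu)$-system} on $X$ consists of partitions $\cE_1,\dots,\cE_c$ of $X$, each into $m=n/\Delta$ \emph{blocks} of size $\Delta$, with the following property. If $a\ne b$, if $Y$ is a union of blocks of $\cE_a$, and if $Y'$ is a union of blocks of $\cE_b$, then
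\begin{equation}\label{eq:mix}
|Y\cap Y'|\le\frac{|Y||Y'|}{n}+\mu\sqrt{|Y||Y'|}.
\end{equation}
Blocks of different partitions are always counted as different blocks.
\end{definition}

\begin{lemma}\label{lem:system}
For $c\ge2$ and $0<\mu\le1/c$ there is an integer $\Delta$ with $\mu^{-2}\le\Delta\le64\mu^{-17}$ such that the following holds. For every integer $q\ge1$, a $(c,\Delta,\mu)$-system on $n=q^2\Delta$ elements can be constructed in time polynomial in $n$.
\end{lemma}

This is a routine use of expander graphs, and its proof is in Appendix~\ref{app:system}. Given $c\ge2$ and $0<\eps\le1$, we fix
\begin{equation}\label{eq:param}
\gamma=\frac{\eps}{4c^2},\qquad \delta=\frac{\eps^3}{64c^7},\qquad \mu=\frac{\eps^2}{16c^5},
\end{equation}
and take a system from Lemma~\ref{lem:system}. We call $n$ \emph{admissible} if it has the form $q^2\Delta$. The parameters satisfy
\[
\Delta\le(2c/\eps)^{O(1)},\qquad \Delta\ge c,\qquad \gamma\Delta\ge1,\qquad \delta n\ge1 .
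\]
For a block $e$ let $\sigma_e=\sum_{u\in e}x_u$. The hard polynomials are
\[
S=\sum_{a=1}^c z_a\prod_{e\in\cE_a}\sigma_e
\qquad\text{and}\qquad
P=\prod_{a=1}^c\ \prod_{e\in\cE_a}(1+z_e\sigma_e).
\]

\begin{lemma}\label{lem:upper}
The polynomial $S$ has a multilinear depth-$3$ circuit of top fan-in $c$, and it is a sum of $c$ ROABPs of width $2$. It has an oblivious ABP of width $4$ and length $c(n+1)$ with $c$ passes. The polynomial $P$ has an oblivious ABP of width $2$ with $c$ passes.
\end{lemma}
\begin{proof}
The blocks of a partition are disjoint, so the defining formula of $S$ is a multilinear circuit. We describe each program by linear updates of registers, with one register per vertex of a layer. Pass $a$ goes through $\cE_a$ block by block.

For $S$, use a register that holds $1$, an accumulator that starts at $0$, and working registers $y,y'$. Pass $a$ begins by setting $(y,y')\leftarrow(z_a\cdot1,\,0)$. On reading $x_u$, set $y'\leftarrow y'+x_uy$. If $u$ ends its block, also move $y'$ to $y$ and clear $y'$ within the same step. If $u$ ends the pass, also add the resulting $y$ to the accumulator. The two working registers alone give an ROABP for the $a$-th summand.

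For $P$, start with $(y,y')=(1,0)$. On reading $x_u$, set $y'\leftarrow y'+x_uy$. After the block $e$, read $z_e$ and set $(y,y')\leftarrow(y+z_ey',\,0)$.
\end{proof}

\begin{remark}\label{rem:round}
Both $S$ and $P$ have at most $2n$ variables, and consecutive admissible values differ by a factor of at most $4$. So for every $N\ge2\Delta$ there is an admissible $n$ in $[N/8,N/2]$. The factor $8$ is absorbed by $C$. It therefore suffices to prove Theorems~\ref{thm:read}, \ref{thm:sumk} and~\ref{thm:sum1} with $n=|X|$ admissible.
\end{remark}

\subsection{Short programs separate many pairs}

Fix windows $B_1,\dots,B_r\subseteq X$. A variable $u$ is \emph{light} if $|J(u)|\le c-1$. Two distinct variables $u,v$ form a \emph{separated pair} if both are light and $J(u)\cap J(v)=\emptyset$.

\begin{lemma}\label{lem:pairs}
Suppose that $|B_j|\le\delta n$ for all $j$, and that $\sum_j|B_j|\le(c-\eps)n$. Then at least $\eps m/2$ of the $cm$ blocks contain a separated pair.
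\end{lemma}
\begin{proof}
Call a block $e$ \emph{heavy} for $B_j$ if $|e\cap B_j|\ge\gamma\Delta$. Let $Y_{a,j}$ be the union of the blocks of $\cE_a$ that are heavy for $B_j$. Then $|Y_{a,j}|\le|B_j|/\gamma$. For $a\ne b$, the mixing inequality \eqref{eq:mix} and the choices \eqref{eq:param} give
\[
|Y_{a,j}\cap Y_{b,j}|\le|B_j|\Bigl(\frac{\delta}{\gamma^2}+\frac{\mu}{\gamma}\Bigr)=\frac{\eps}{2c^3}\,|B_j|.
\]
Let $h_j(u)$ be the number of indices $a$ with $u\in Y_{a,j}$, and put $\xi(u)=\sum_{j\in J(u)}\binom{h_j(u)}2$. Summing the last inequality over $j$ and over the pairs $a<b$ gives
\begin{equation}\label{eq:surplus}
\sum_{u\in X}\xi(u)\le\frac{c^2}{2}\cdot\frac{\eps}{2c^3}\cdot cn=\frac{\eps n}{4}.
\end{equation}

An \emph{incidence} is a pair $(u,e)$ in which $e$ is a block containing $u$. It is \emph{served} if $e$ is heavy for some window that contains $u$. Every integer $h\ge0$ satisfies $h\le1+\binom h2$. Hence, of the $c$ incidences at $u$, the number served is at most
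\[
\sum_{j\in J(u)}h_j(u)\le|J(u)|+\xi(u).
\]
A variable that is not light has $c-|J(u)|\le0$. So the number of unserved incidences at light variables is at least
\[
\sum_{u\text{ light}}\bigl(c-|J(u)|-\xi(u)\bigr)\ \ge\ cn-\sum_j|B_j|-\sum_{u\in X}\xi(u)\ \ge\ \frac{3\eps n}{4},
\]
where the last step uses \eqref{eq:surplus}.

Discard those incidences whose block has at most $c\gamma\Delta$ light variables. This removes at most $cm\cdot c\gamma\Delta=\eps n/4$ of them, so at least $\eps n/2$ remain.

Let $(u,e)$ be one that remains. The variable $u$ lies in at most $c-1$ windows, and each of them contains fewer than $\gamma\Delta$ variables of $e$. Thus at most $1+(c-1)\gamma\Delta\le c\gamma\Delta$ variables of $e$ equal $u$ or share a window with $u$. The block has more light variables than that, so one of them forms a separated pair with $u$.

Each block is in $\Delta$ incidences. Hence the remaining incidences involve at least $\eps n/(2\Delta)=\eps m/2$ blocks.
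\end{proof}

\section{Hierarchies for oblivious ABPs}\label{sec:hier}

We first prove a lower bound that depends only on the windows, and then apply it in three ways.

\begin{theorem}\label{thm:sop}
Suppose that $S$ agrees with an expression of the form \eqref{eq:sop} in which $|B_j|\le\delta n$ for all $j$ and $\sum_j|B_j|\le(c-\eps)n$. Then
\[
\log R\ \ge\ \frac{\eps m}{2c\cdot4^{c-1}}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pairs}, some partition $\cE_a$ has at least $\eps m/(2c)$ blocks that contain a separated pair. Choose one such pair $(u,v)$ in each of these blocks.

Color the windows red or blue, independently and uniformly. Call a chosen pair $(u,v)$ \emph{good} if all windows containing $u$ are red and all windows containing $v$ are blue. These two families of windows are disjoint, and each has at most $c-1$ members. So a pair is good with probability at least $4^{-(c-1)}$. Fix a coloring with
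\[
t\ge\frac{\eps m}{2c\cdot4^{c-1}}
\]
good pairs $(u_1,v_1),\dots,(u_t,v_t)$. Let $U=\{u_1,\dots,u_t\}$ and $V=\{v_1,\dots,v_t\}$.

Set $z_a=1$ and set the other $z$-variables to $0$. In each block of $\cE_a$ that has a good pair, set every variable outside the pair to $0$. In each other block of $\cE_a$, set one variable to $1$ and the rest to $0$. This turns $S$ into $\prod_i(x_{u_i}+x_{v_i})$, which has rank $2^t$ by Lemma~\ref{lem:rank}.

No red window meets $V$, and no blue window meets $U$. So each of the $R$ products in \eqref{eq:sop} becomes a polynomial in $U$ times a polynomial in $V$. Therefore $R\ge2^t$.
\end{proof}

\begin{corollary}\label{cor:abp}
If an oblivious ABP of width $w$ agrees with $S$ and has at most $(c-\eps)n$ steps that read $X$, then
\[
\log w\ \ge\ \frac{\eps\delta}{6c^2\Delta}\cdot\frac{n}{4^{c-1}}\ \ge\ \Bigl(\frac{\eps}{2c}\Bigr)^{O(1)}\frac{n}{4^c}.
\]
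\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:cut} with $b=\delta n$. It gives $r\le3c/\delta$ windows and $R\le w^r$. Now use Theorem~\ref{thm:sop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:read}]
Take $c=k+1$, $\eps=1$ and $f=S$. Item 1 is Lemma~\ref{lem:upper}. A read-$k$ program has at most $kn=(c-1)n$ steps that read $X$, so item 2 follows from Corollary~\ref{cor:abp}.

For item 3, split $X$, in each of the $k$ orders, into at most $3/\delta$ intervals of size at most $\delta n$. Take all these intervals as windows. Their total size is $kn$. Cut every pass at the boundaries of the intervals of its order. This makes at most $3p/\delta$ segments, so the output is a sum of at most $w^{3p/\delta}$ products with one factor per segment. In each product, multiply together the factors that belong to the same window. The result has the form \eqref{eq:sop}, and Theorem~\ref{thm:sop} gives
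\[
p\log w\ge\frac{\delta m}{6c\cdot4^k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
We have $c\ge2$ and $n/2<\ell/c\le n$. Use the construction with parameters $c$ and $\eps/2$. Let $n'$ be the largest admissible number that is at most $\ell/c-c$. It exists when $C$ is large enough. Let $S$ be the resulting polynomial with $|X|=n'$.

This polynomial has $n'+c\le n$ variables, and its width-$4$ program has length $c(n'+1)\le\ell$. The next admissible number exceeds $n'$ by at most $3\sqrt{n\Delta}$. Hence
\[
\ell-cn'\le c^2+3c\sqrt{n\Delta}\le\eps n/2,
\]
again because $n\ge(2c/\eps)^C$. It follows that $n'\ge n/4$, and that
\[
\ell-\eps n\le cn'-\eps n/2\le(c-\eps/2)n'.
\]
Corollary~\ref{cor:abp} completes the proof.
\end{proof}

\section{Separating $k+1$ passes from sums of read-$k$ ABPs}\label{sec:sums}

In this section $c=k+1$, $\eps=1$, and the hard polynomial is $g=P$. Its upper bound is in Lemma~\ref{lem:upper}.

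Both proofs use the same restriction. Let $e_1,\dots,e_t$ be pairwise disjoint blocks, possibly from different partitions, and let $u_i\ne v_i$ be elements of $e_i$. Set $z_{e_i}=1$ for all $i$. Set all other $z$-variables to $0$, and do the same for all $x$-variables outside these pairs. Then $P$ becomes
\begin{equation}\label{eq:restr}
\prod_{i=1}^t(1+x_{u_i}+x_{v_i}),
\end{equation}
which has rank $2^t$ with respect to $U=\{u_1,\dots,u_t\}$ and $V=\{v_1,\dots,v_t\}$.

\subsection{Polynomially many read-$k$ summands}\label{sec:sumk}

\begin{proof}[Proof of Theorem~\ref{thm:sumk}]
Suppose that $P$ agrees with $h_1+\dots+h_s$, where each $h_i$ has a read-$k$ program of width at most $w$. Put
\[
\delta'=\frac{\delta}{32s^2c^2\Delta}\qquad\text{and}\qquad r=\frac{3c}{\delta'}.
\]
Both $1/\delta'$ and $r$ are at most $(2ks)^{O(1)}$. In particular $\delta'n\ge1$.

Apply Lemma~\ref{lem:cut} to each program with $b=\delta'n$. Program $i$ gets at most $r$ windows of its own, and each variable $u$ lies in a set $J_i(u)$ of at most $k$ of them. By Lemma~\ref{lem:pairs} there is a set $\cT_i$ of at least $m/2$ triples $(e,u,v)$, with distinct blocks $e$, in which $u,v\in e$ form a separated pair for program $i$. The \emph{type} of such a triple is $J_i(u)$. There are at most $(r+1)^k$ types.

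\smallskip\noindent\emph{Choosing red windows.}
Independently for each $i$, draw a uniformly random triple from $\cT_i$. Color red the windows of program $i$ that make up its type. Let $Z_i\subseteq X$ be the union of these windows, and let $\cC_i\subseteq\cT_i$ be the set of all triples of that type. Small classes are rarely drawn:
\begin{equation}\label{eq:small}
\Pr\Bigl[\,|\cC_i|<\frac{|\cT_i|}{4s(r+1)^k}\Bigr]\le\frac1{4s}.
\end{equation}

Fix a variable $x$ and an index $i'$. We have $x\in Z_{i'}$ only if the variable $u$ of the triple drawn from $\cT_{i'}$ shares a window of program $i'$ with $x$. At most $k\delta'n$ variables do so, and each of them is in at most $c$ blocks. Therefore
\[
\Pr[x\in Z_{i'}]\le\frac{ck\delta'n}{m/2}\le2c^2\delta'\Delta\le\frac1{16s^2}.
\]
Call a triple $(e,u,v)\in\cC_i$ \emph{spoiled} if $u$ or $v$ lies in $Z_{i'}$ for some $i'\ne i$. Condition on the $i$-th draw. Each member of $\cC_i$ is then spoiled with probability at most $1/(8s)$. By Markov's inequality, more than half of $\cC_i$ is spoiled with probability at most $1/(4s)$.

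Combine this with \eqref{eq:small} and take a union bound over $i$. We obtain an outcome in which every $\cC_i$ contains at least
\[
N=\frac{m}{16s(r+1)^k}
\]
unspoiled triples.

\smallskip\noindent\emph{Choosing the pairs.}
Let $t_0=\lfloor N/(sc\Delta)\rfloor$. A block meets at most $c\Delta$ blocks, itself included. We can therefore greedily select $t_0$ unspoiled triples from each $\cC_i$, so that all $t=st_0$ selected blocks are pairwise disjoint. Apply the restriction \eqref{eq:restr} to the selected triples. Let $U_i\subseteq U$ consist of the variables $u$ of the triples selected from $\cC_i$.

\smallskip\noindent\emph{Bounding the rank.}
Consider program $i$. Every one of its windows that meets $U_i$ is red. We claim that its red windows contain no other variable of $U\cup V$. Indeed, the partners of the variables in $U_i$ avoid $Z_i$ because the pairs are separated. The remaining variables avoid $Z_i$ because their triples are unspoiled.

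By Lemma~\ref{lem:cut}, the restriction of $h_i$ is thus a sum of at most $w^r$ terms, each a polynomial in $U_i$ times a polynomial in the other variables. Lemma~\ref{lem:rank} bounds its rank by $w^r2^{t-t_0}$. Summing over $i$ gives $2^t\le sw^r2^{t-t_0}$, that is,
\[
\log w\ge\frac{t_0-\log s}{r}.
\]
Finally, $t_0\ge n/(2ks)^{O(k)}-1$ and $r\le(2ks)^{O(1)}$. For large enough $C$, the assumption $n\ge(2ks)^{Ck}$ yields $\log w\ge n/(2ks)^{Ck}$.
\end{proof}

\subsection{Exponentially many read-once summands}\label{sec:sum1}

Now $c=2$, so $\Delta$ and $\delta$ are absolute constants and $m=\Theta(n)$. We choose the restriction \eqref{eq:restr} at random, in two stages.
\begin{enumerate}
\item Each of the $2m$ blocks independently chooses a uniformly random pair of its elements, and becomes \emph{marked} with probability $1/2$. A block is \emph{active} if it is marked and no other block that meets it is marked. Active blocks are pairwise disjoint.
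\item Independently for each active block, a uniformly random member of its pair is put in $U$, and the other member is put in $V$.
\end{enumerate}
An order on $X$ is \emph{$K$-balanced} if each of its prefixes $A$ satisfies $\bigl||A\cap U|-|A\cap V|\bigr|\le K$.

\begin{lemma}\label{lem:walk}
There is an absolute constant $\beta'>0$ such that, for every order on $X$ and every integer $K\ge1$, the order is $K$-balanced with probability at most $3\cdot2^{-\beta'm/K^2}$.
\end{lemma}
\begin{proof}
Split the order into at most $3/\delta$ intervals of size at most $\delta n$, and use them as windows. By Lemma~\ref{lem:pairs}, at least $m/2$ blocks meet two different intervals. Hence there is a prefix $A_0$ such that at least $\delta m/6$ blocks have elements both inside and outside $A_0$.

Say that a pair \emph{straddles} if exactly one of its members is in $A_0$. Let $N$ be the number of active blocks whose chosen pair straddles. A block meets at most $\Delta$ others. So each of the $\delta m/6$ blocks above is counted in $N$ with probability at least $2^{-\Delta-1}/\Delta^2$. Thus $\mathbb{E}N\ge2\beta m$, where $\beta=\delta2^{-\Delta-1}/(12\Delta^2)$.

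Changing the first-stage choices of one block changes $N$ by at most $\Delta+1$. The bounded differences inequality \cite{McD89} therefore gives
\[
\Pr[N<\beta m]\le\exp\bigl(-\beta^2m/(\Delta+1)^2\bigr).
\]

Condition on a first stage with $N\ge\beta m$, and on the second-stage choices for the pairs that do not straddle. Give the sign $+1$ to the variables of $U$, the sign $-1$ to those of $V$, and $0$ to all others. The $N$ members of straddling active pairs that lie in $A_0$ have independent uniform signs. All other signs in $A_0$ are fixed.

Let $M=100K^2$. Choose $\lfloor N/M\rfloor$ disjoint intervals of $A_0$, each containing exactly $M$ of the random signs. If the order is $K$-balanced, then the signs in each interval have a sum in $[-2K,2K]$. A sum of $M$ independent uniform signs takes any given value with probability at most $1/\sqrt M$. So each interval meets this condition with probability at most $(4K+1)/(10K)\le1/2$, independently of the others.

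The order is therefore $K$-balanced with probability at most
\[
\exp\bigl(-\beta^2m/(\Delta+1)^2\bigr)+2^{-\lfloor\beta m/(100K^2)\rfloor}.
\]
The lemma follows with $\beta'=\min\{\beta^2/(\Delta+1)^2,\ \beta/100\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum1}]
Suppose that $P$ agrees with a sum of ROABPs of widths $w_1,\dots,w_s$. Let $W=\sum_iw_i$ and $K=\lceil\log(2W)\rceil$. Each summand induces an order on $X$, with unread variables placed last.

Suppose that, for some outcome of the experiment, none of these orders is $K$-balanced. Cut the $i$-th program after a prefix whose imbalance exceeds $K$. By Lemma~\ref{lem:rank}, its restriction has rank at most $w_i2^{t-K}$. The sum then has rank at most $W2^{t-K}<2^t$, which contradicts \eqref{eq:restr}.

So in every outcome some order is $K$-balanced. Lemma~\ref{lem:walk} gives $3s\cdot2^{-\beta'm/K^2}\ge1$, that is,
\[
K^2\log(3s)\ge\beta'm.
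\]
This is the stated tradeoff. The bound on $W$ follows because $s\le W$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

Up to logarithmically many reads, the number of reads, the number of distinct orders and the total length each give a strict hierarchy with exponential gaps. Three questions remain.

First, does the hierarchy continue beyond $k=O(\log n)$? The coloring step in Theorem~\ref{thm:sop} costs a factor $4^k$. Avoiding an exponential loss appears to require splitting the variables among more than two parties.

Second, does Theorem~\ref{thm:sum1} extend to $k\ge2$? Our proof of Theorem~\ref{thm:sumk} reserves separate variables for each summand, so it cannot handle superpolynomially many of them.

Third, is there a deterministic polynomial-time identity test for read-$k$ oblivious ABPs when $k$ is constant? Theorems~\ref{thm:sumk} and~\ref{thm:sum1} rule out one approach: these programs cannot be rewritten as short sums of small programs with fewer reads.

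\appendix
\section{Proof of Lemma~\ref{lem:system}}\label{app:system}

We use the Margulis--Gabber--Galil expanders in the following form.

\begin{theorem}[\cite{GG81}; see {\cite[Theorem 8.2]{HLW06}}]
For every $q\ge1$, consider the eight permutations of $\mathbb{Z}_q^2$ that send $(x,y)$ to
\[
(x\pm2y,\,y),\quad(x\pm(2y+1),\,y),\quad(x,\,y\pm2x),\quad(x,\,y\pm(2x+1)).
\]
The average $G$ of their permutation matrices is symmetric. Its operator norm on the vectors with coordinate sum zero is at most $5\sqrt2/8$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Note that $(5\sqrt2/8)^2=25/32$. Let $j$ be the least integer with $(25/32)^j\le\mu$, and put $D=8^j$ and $\Delta=D^2$. Since $32/25\le8\le(32/25)^{17/2}$, we have
\[
1/\mu\le D\le8\mu^{-17/2}.
\]
This gives the stated bounds on $\Delta$, and it shows that $D\ge c$.

Index the $D$ words of length $j$ in the eight permutations by the elements of the field $\F_D$. Write $\pi_\tau$ for the permutation with index $\tau$. Choose distinct $\theta_1,\dots,\theta_c\in\F_D$. Let $X=\mathbb{Z}_q^2\times\F_D\times\F_D$, and let the blocks of $\cE_a$ be the fibers of the map
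\[
\varphi_a(v,\tau,\tau')=\pi_{\tau+\theta_a\tau'}(v).
\]
Each $\pi_\tau$ is a bijection, so there are $m=q^2$ fibers, each of size $\Delta$.

Let $a\ne b$, and let $Y=\varphi_a^{-1}(H)$ and $Y'=\varphi_b^{-1}(H')$. The map $(\tau,\tau')\mapsto(\tau+\theta_a\tau',\,\tau+\theta_b\tau')$ is a bijection of $\F_D^2$. Therefore
\[
|Y\cap Y'|=\Delta\,\bigl\langle G^j\mathbf 1_H,\ G^j\mathbf 1_{H'}\bigr\rangle
\le\Delta\Bigl(\frac{|H||H'|}{m}+\Bigl(\frac{25}{32}\Bigr)^j\sqrt{|H||H'|}\Bigr).
\]
For the inequality, split each indicator vector into its constant part and its part of sum zero, and apply Cauchy--Schwarz to the latter parts. Since $|Y|=\Delta|H|$ and $|Y'|=\Delta|H'|$, this is \eqref{eq:mix}. All the maps can be tabulated in time polynomial in $n$.
\end{proof}

\end{document}
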